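\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\VV}{\mathbb V}
\newcommand{\Gb}{\mathbf G}\newcommand{\Hb}{\mathbf H}
\newcommand{\Dc}{\mathcal D}\newcommand{\Sc}{\mathcal S}\newcommand{\Lc}{\mathcal L}
\newcommand{\Ic}{\mathcal I}\newcommand{\Jc}{\mathcal J}\newcommand{\Kc}{\mathcal K}
\newcommand{\Bc}{\mathcal B}\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Wr}{Wr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
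\numberwithin{equation}{section}

\begin{document}
\title[An Arakelov gap for geometric Andr\'e--Oort]{An Arakelov gap in the geometric Andr\'e--Oort theorem for variations of Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polarized integral variation of Hodge structure on a quasi-projective variety, Chen proved that the non-factor special subvarieties of Shimura type with dominant period map form a finite union. These subvarieties realize equality in an Arakelov inequality. We show that the finiteness survives when equality holds only asymptotically, with no assumption on Hodge classes or monodromy. In particular, outside finitely many Shimura subvarieties the constant in the Arakelov inequality for curves can be lowered, and curves approaching the classical bound equidistribute in Shimura subvarieties which contain them.
\end{abstract}
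\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\VV$ be a polarized $\ZZ$-variation of Hodge structure on a smooth irreducible quasi-projective variety $S$. Klingler's Andr\'e--Oort conjecture \cite{Kl} predicts that the special subvarieties of Shimura type with dominant period map are Zariski dense only if $S$ is one of them. Extending work of Clozel and Ullmo \cite{CU}, Chen \cite[Theorem 1.7]{Ch} proved that the non-factor ones form a finite union. The other positive dimensional ones were then described, up to the problem of CM points, by Richard and Ullmo with Chen \cite{RU} and by Baldi, Klingler and Ullmo \cite{BKU}. Mixed and effective versions are in \cite{BU}.

These results concern subvarieties cut out by an exact Hodge-theoretic condition. Shimura subvarieties are also extremal for a numerical inequality, that of Arakelov \cite{VZ,BCGT}. The Bogomolov conjecture passes from torsion points to points of small height, and in the same spirit we pass from extremal subvarieties to nearly extremal ones. Nothing forces such a subvariety to carry an extra Hodge tensor, so the theorems above say nothing about it.

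\subsection{The Arakelov defect}
Let $(\Gb,\Dc)$ be the connected adjoint Hodge datum of $\VV$, let $V$ be a fibre of $\VV$, and view $\g=\operatorname{Lie}\Gb$ inside $\operatorname{End}V$. After a finite \'etale cover we have a period map $\psi:S\to X=\Gamma\bs\Dc$ with $\Gamma$ neat and arithmetic. The closure $P$ of $\psi(S)$ is an analytic subvariety of $X$. A \emph{Shimura subvariety of $P$} is a positive dimensional special subvariety of $X$ of Shimura type contained in $P$. It is \emph{non-factor} if the centralizer in $\g$ of its derived group has Hodge type $(0,0)$. This holds for those which are non-factor in the sense of \cite{Ch}, by \cite[Proposition 4.4]{Ch}.

Let $f$ be a nonconstant horizontal holomorphic map from the unit disc $\Delta$ to $X$. Let $\theta\in\g^{-1,1}$ be its Higgs field evaluated on $d/dz$, and let $n_i$ be the sizes of the Jordan blocks of $\theta$ on $V$ at a general point. Put
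\[
e(f)=\tr(\theta\theta^*)(0),\qquad r(f)=\frac16\sum_i(n_i^3-n_i),\qquad r_0=\frac12\sum_{p,q}(p-q)^2h^{p,q}.
\]
The Schwarz lemma gives $e(f)\le r(f)\le r_0$ (Lemma \ref{schwarz}). We call $f$ a \emph{geodesic} if $e(f)=r(f)$.

\begin{definition}
A \emph{uniformized subvariety} of $P$ is an irreducible closed analytic subset $Y$, together with an $\operatorname{Aut}(\Delta)$-invariant probability measure $\mu_Y$ on the nonconstant holomorphic maps $\Delta\to Y$. We require $\{f:f(0)\in Y'\}$ to be null for every proper closed analytic subset $Y'\subset Y$. Its \emph{defect} is
\[
\delta(Y)=\int\Bigl(1-\frac{e(f)}{r(f)}\Bigr)\,d\mu_Y(f)\ \ge 0 .
\]
\end{definition}

There are two main examples.

(a) A Shimura subvariety with derived group $\Hb$ has defect $0$. Choose a geodesic $\gamma$ which is nonconstant in each factor of its symmetric domain, and push forward the Haar measure by $h\mapsto h\gamma$.

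(b) Let $C\to P$ be a nonconstant holomorphic map from a smooth curve of genus $q$ with $s$ punctures, and put $\chi(C)=2q-2+s$. The universal coverings $\Delta\to C$ carry a Haar probability measure, and $r$ takes a single value $r(C)$ on them. Let $\lambda=\bigotimes_p\det F^p$ be the Griffiths bundle, and let $\deg_C\lambda$ be the integral of its Chern form $\pi^{-1}\tr(\theta\theta^*)\,dx\,dy$. Then
\[
\delta(C)=1-\frac{2\deg_C\lambda}{r(C)\,\chi(C)} .
\]
So $\delta(C)\geq0$ is the Arakelov--Milnor inequality of \cite{BCGT}. It refines the classical bound $\deg_C\lambda\le\frac{r_0}2\chi(C)$.

\begin{definition}
A geodesic in $P$ is \emph{non-factor} if the smallest weakly special subvariety containing it is a non-factor Shimura subvariety. A sequence $(Y_n)$ with $\delta(Y_n)\to0$ is \emph{non-factor} if the measures $\mu_{Y_n}$ are tight and each weak limit gives positive mass to the non-factor geodesics.
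\end{definition}

\subsection{Statements of the main results}

\begin{theorem}\label{main}
There is a finite union $\Sigma$ of non-factor Shimura subvarieties of $P$ with the following property. If $(Y_n)$ is a non-factor sequence of uniformized subvarieties of $P$ with $\delta(Y_n)\to0$, then $Y_n\subset\Sigma$ for all large $n$.
\end{theorem}

Every sequence of non-factor Shimura subvarieties is non-factor (Lemma \ref{exact}), so Theorem \ref{main} contains Chen's theorem as a case of defect zero.

For curves, the hypothesis can be checked by linear algebra. Say that the Higgs field of $C$ is \emph{rigid} if, at a general point,
\[
\ker(\ad\theta)\cap\g^{p,-p}\subset\operatorname{im}(\ad\theta)\qquad\text{for all }p\ne0 .
\]
Equivalently, the centralizer of a graded $\mathfrak{sl}_2$-triple containing $\theta$ has type $(0,0)$. This holds whenever $r(C)=r_0$, and for every curve if $X$ is a ball quotient or a Hilbert modular variety.

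\begin{theorem}\label{gap}
There is $\varepsilon>0$ such that every curve with rigid Higgs field whose image is not contained in $\Sigma$ has $\delta(C)\ge\varepsilon$. After decreasing $\varepsilon$, every curve whose image is not contained in $\Sigma$ satisfies
\[
\deg_C\lambda\le\Bigl(\frac{r_0}2-\varepsilon\Bigr)\chi(C).
\]
\end{theorem}

In weight one we have $r_0=g$, and the theorem reads as follows.

\begin{corollary}
Let $Z\subset\mathcal A_g$ be a closed subvariety. There are $\varepsilon>0$ and finitely many special subvarieties of $\mathcal A_g$ contained in $Z$, such that every non-isotrivial family of abelian varieties $C\to Z$ lying in none of them satisfies $\deg_C\lambda\le(\frac g2-\varepsilon)\chi(C)$.
\end{corollary}

We also prove the counterpart of the equidistribution theorem \cite[Theorem 1.11]{Ch}.

\begin{theorem}\label{equi}
Let $C_n\to P$ be curves with $\deg_{C_n}\lambda/\chi(C_n)\to r_0/2$. After passing to a subsequence, there is a non-factor Shimura subvariety $W$ of $P$ containing all the $C_n$, and their normalized hyperbolic areas converge weakly to the canonical measure of $W$.
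\end{theorem}

\begin{remark}
Our $\varepsilon$ is not effective, and we prove nothing about CM points. For exact Shimura subvarieties the factor case is treated in \cite{RU,BKU}. We have not obtained its approximate version.
\end{remark}

\subsection{Strategy of the proof}
A limit of the $\mu_{Y_n}$ is carried by geodesics, and these lie in weakly special subvarieties by the Ax--Lindemann theorem. The problem is that $Y_n$ might concentrate along such a subvariety without lying in it. This does happen for nearly Fuchsian surfaces in hyperbolic $3$-manifolds \cite{AA}. It also happens for the curves $x=y+1/n$ in $(\PP^1\setminus\{0,1,\infty\})^2$, whose defect is hidden deep in the cusps.

We exclude concentration with Margulis functions \cite{EM} built from subharmonic functions. The underlying negativity of normal bundles goes back to \cite{Zu,MT}. There are three steps.
\begin{enumerate}
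\item A Wronskian estimate (Section \ref{discs}) shows that no flux is lost in the cusps.
\item Consequently, certain normal directions of $Y_n$ are asymptotically parallel along the limit geodesics (Section \ref{flux}).
\item A finite sequence of equivariant blow-ups (Section \ref{descent}) produces a normal direction which cannot be parallel, by the Ax--Schanuel theorem (Section \ref{AS}).
\end{enumerate}
The main results are deduced in Section \ref{proofs}.

\medskip
\noindent\textbf{\textit{Notations.}} We write $\tilde P\subset\Dc$ for the preimage of $P$, and $\check\Dc$ for the compact dual. Holomorphic maps into $\tilde P$ are horizontal. Norms are Hodge norms. For a $\QQ$-group $\Hb$ we put $H=\Hb(\RR)^+$ and $\Gamma_H=\Gamma\cap H$, and $\h$ is its Lie algebra. In estimates, $c$ and $C$ are positive constants which may change from line to line. We put $F^\pm=\max(\pm F,0)$.

\section{Horizontal discs and invariant measures}\label{discs}

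\subsection{The Schwarz lemma}
Let $\Omega$ be the space of horizontal holomorphic maps $\Delta\to\Dc$, with the compact-open topology. Put $\kappa_f=[\theta^*,\theta](0)$.

\begin{lemma}\label{schwarz}
We have $e(f)\le r(f)\le r_0$. If $f$ is a geodesic, then $(\theta^*(0),\kappa_f,\theta(0))$ is an $\mathfrak{sl}_2$-triple and $f(z)=\exp(z\theta(0))f(0)$. If also $r(f)=r_0$, then $\kappa_f$ acts on $V^{p,q}$ by $p-q$.
\end{lemma}

\begin{proof}
At a general point, let $\kappa$ be the Hermitian operator which splits the weight filtration of $\theta$ orthogonally. Then $\tr\kappa^2=2r$, and $\theta$ has only components of $\ad\kappa$-degree $\le-2$. Hence $\tr(\kappa[\theta^*,\theta])\ge2|\theta|^2$. The curvature formula and Cauchy--Schwarz give
\[
\partial\bar\partial\log|\theta|^2\ge|[\theta^*,\theta]|^2/|\theta|^2\ge2|\theta|^2/r .
\]
By Ahlfors' lemma, $|\theta|^2\le r(1-|z|^2)^{-2}$, and equality at one point implies equality everywhere. In that case $[\theta^*,\theta]$ is proportional to $\kappa$, we have $[\kappa,\theta]=-2\theta$, and the line $\CC\theta$ is parallel for the Chern connection. So $\theta,\theta^*,\kappa$ span a flat copy of $\mathfrak{sl}_2$, and $f$ is its orbit map.

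Let $\kappa_0$ act by $p-q$ on $V^{p,q}$, and let $\kappa_1$ be the neutral element of a graded triple containing $\theta$. Then $\kappa_0-\kappa_1$ centralizes the triple and is semisimple with real eigenvalues. Thus $2r_0=2r+\tr(\kappa_0-\kappa_1)^2$, which gives the remaining claims.
\end{proof}

So the elements of $\Omega$ are uniformly Lipschitz, and $f\mapsto f(0)$ is proper. Suppose that nonconstant discs $f_n$ converge to $f$ and that $r(f_n)-e(f_n)\to0$. Since $r$ drops strictly when the Jordan type degenerates, $f$ is a geodesic with the same Jordan type as $f_n$ for large $n$. The elements of $\g^{-1,1}$ of a given Jordan type form finitely many orbits under the group with Lie algebra $\g^{0,0}$, each open and closed in their union (Richardson--Vinberg). So if the $f_n$ have rigid Higgs fields, then so does $f$.

\subsection{Averaging}
All our functions on $\Omega$ are invariant under rotations of $\Delta$. Given $f$, we write $F(z)$ for $F(f\circ\tau_z)$, where $\tau_z\in\operatorname{Aut}\Delta$ sends $0$ to $z$. Let $B_t$ be the hyperbolic ball of radius $t$ about $0$, and let $A_tF(f)$ be the mean of $F(z)$ over $B_t$. Put
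\[
A=A_1,\qquad \Box F=AF-F .
\]
Let $\mu$ be an $\operatorname{Aut}(\Delta)$-invariant Radon measure on the quotient of $\Omega$ by a subgroup of $\Gamma$. The induced measure on pairs $(f,f\circ\tau_z)$, with $z$ uniform in $B_t$, is symmetric modulo rotations.

\begin{lemma}\label{stokes}
Suppose that $F\le0$ is finite almost everywhere, that $\mu\{F\ne0\}<\infty$, and that $(A_tF-F)^-$ is integrable. Then $\int(A_tF-F)\,d\mu\le0$.
\end{lemma}

\begin{proof}
The integral vanishes for $F_k=\max(F,-k)$. Now $A_tF_k-F_k$ is at least $A_tF-F$ where $F\ge-k$, and is nonnegative elsewhere. Let $k\to\infty$.
\end{proof}

Call $F$ \emph{tame} if it is bounded above and, on each $B_t$, differs from a subharmonic function by a quantity bounded uniformly in $f$. The constant $-\infty$ counts as subharmonic. Then $AF$ is tame and $A_tF-F\ge-C$. The Harnack estimate for subharmonic functions gives
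\begin{gather}
1+|AF(z)|\asymp1+\bigl|\sup\nolimits_{B_t}F\bigr|\qquad(z\in B_t),\label{H1}\\
|AF(z)-AF(0)|\le C\bigl(1+\sup\nolimits_{B_4}F-\sup\nolimits_{B_1}F\bigr)\qquad(z\in B_1).\label{H2}
\end{gather}

\subsection{A doubling estimate}
Let $R$ be a $\Gb$-stable space of sections of a homogeneous line bundle on $\check\Dc$. Let $\Lambda\ge1$ be a Lipschitz function on $X$, evaluated at $f(0)$. Define $N_\Lambda(f)$ as the least $N\ge1$ such that
\[
\sup\nolimits_{B_4}|s\circ f|\le e^N\bigl(\sup\nolimits_{B_1}|s\circ f|+e^{-\Lambda}\|s\|_{f(0)}\bigr)\qquad\text{for all }s\in R .
\]
Clearly $N_\Lambda\le\Lambda+C$. On a geodesic the sections become polynomials of bounded degree. So there is a constant $N_0$, independent of $\Lambda$, such that $N_\Lambda\le N_0$ on a neighbourhood of the set of geodesics.

\begin{proposition}\label{doubling}
There is $C$, depending only on $R$ and the Lipschitz constant of $\Lambda$, such that for every invariant probability measure $\mu$ on $\Gamma\bs\Omega$ and every $T\ge C$,
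\[
\int_{\Lambda\ge2T}\frac{N_\Lambda^2}{\Lambda}\,d\mu\le C\,\mu\{\Lambda\ge T-C\}.
\]
\end{proposition}

\begin{proof}
For $j\geq1$, let $G_j(f)$ be the logarithm of the largest value of $|\Wr(s_1\circ f,\dots,s_j\circ f)|(0)$ over unit vectors $s_1,\dots,s_j\in R$. It is tame, and we subtract a constant so that $G_j\le0$. Let $m_j$ be the mean of $|AG_j(z)-AG_j(0)|$ over $B_{10}$. Fix constants $1=C_0\ll C_1\ll C_2\ll\cdots$. Let $i\ge0$ be the first index with $AG_{i+1}<-C_{i+1}\Lambda$. Then $i\le\dim R$.

\emph{Step 1. We have $N_\Lambda\le Cm$, where $m=1+\sum_{j\le i}m_j$.}

Trivialize the line bundle on $B_{10}$ by a section of norm $\asymp1$. By tameness, $\sup_{B_9}G_j\le AG_j(0)+Cm$ for $j\le i$. For a random orthonormal family $s_1,\dots,s_i$, put $g_j=\Wr(s_1,\dots,s_j)$, and put $g_0=1$. Then $\log|g_j|\le G_j+C$, and its expectation is $G_j+O(1)$. So we can choose the family with $A\log|g_j|\ge AG_j-C$ for all $j\le i$.

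For a unit vector $s$, put $w_j=\Wr(s_1,\dots,s_j,s)$, so that $w_0=s$. The classical identity
\begin{equation}\label{wr}
g_{j+1}w_j'-g_{j+1}'w_j=g_jw_{j+1}
\end{equation}
is preserved when $g_j$ and $w_j$ are both divided by $\sup_{B_9}|g_j|$, and we do this. By \eqref{H1} for $G_{i+1}$ and the choice of the constants, $|w_i|\le e^{-\Lambda}$ on $B_9$. By Cartan's minimum modulus theorem \cite{Le}, we have $e^{-Cm}\le|g_j|\le1$ on $B_8$ for all $j\leq i$, outside discs whose radii have a small fixed sum.

Apply \eqref{wr}, Cauchy's estimate and the maximum principle on nested circles in $B_1$ which avoid these discs. This gives $|w_j|\le e^{Cm}\sup_{B_1}|s|$ on $B_{1/2}$. Next take a path of bounded length which avoids the discs, starts in $B_{1/2}$, and runs around a circle enclosing $B_4$. Integrate $(w_j/g_{j+1})'=g_jw_{j+1}/g_{j+1}^2$ along it, for $j=i-1,\dots,0$. We obtain $|s|\le e^{Cm}(\sup_{B_1}|s|+e^{-\Lambda})$ on the circle, and hence on $B_4$.

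\emph{Step 2. The mean of $m_j^2/\Lambda$.}

Put $G=AG_j$, $\ell=(\Lambda-T)^+$, $t=G/\ell$ and $F=\ell(e^t-1)$, with $F=0$ where $\ell=0$. Denote values at $z\in B_{10}$ by primes. Then
\[
F'-F=e^t(G'-G)+\bigl(e^t(1-t)-1\bigr)(\ell'-\ell)+\ell'\bigl(e^{t'}-e^t-e^t(t'-t)\bigr).
\]
The first term has mean at least $-C$, the second is bounded, and the third is nonnegative. Thus $A_{10}F-F\ge-C$. This also holds if $\ell$ vanishes somewhere on $B_{10}$, since $|F|\le\ell$, and if $G=-\infty$, since then $F=-\ell$. Moreover $A_{10}F-F=0$ where $\Lambda<T-C$.

On the set where $\Lambda\ge2T$ and $G\ge-C_j\Lambda$, both $t$ and $t'$ are bounded, by \eqref{H1}. There the third term is at least $c(G'-G)^2/\Lambda-C$. By Lemma \ref{stokes}, the integral of $m_j^2/\Lambda$ over this set is at most $C\mu\{\Lambda\ge T-C\}$. Summing over $j$ and using Step 1 finishes the proof.
\end{proof}

\section{Weakly special subdomains and functional transcendence}\label{AS}

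A \emph{weakly special subdomain} is an orbit $D=Hx\subset\Dc$, where $\Hb$ is a connected semisimple $\QQ$-subgroup normalized by $x$. Put $\check D=\Hb(\CC)x$. If $D\subset\tilde P$, then $D$ is Hermitian symmetric, and we take $\Hb$ of non-compact type. It is then determined by $D$ and increases with $D$.

Let $\Sc$ be the set of positive dimensional such $D\subset\tilde P$ for which the centralizer of $\h$ has type $(0,0)$. Each is a component of the locus where $\h$ is a Hodge substructure. So $\Sc$ is countable, and the images of its members are the non-factor Shimura subvarieties of $P$. The groups of $D_0,D',\dots$ are written $\Hb_0,\Hb',\dots$.

An \emph{algebraic germ} is an irreducible analytic germ whose Zariski closure has the same dimension. We use two known results.

\begin{theorem}\label{ax}\hfill
\begin{enumerate}
\item \textup{(Ax--Lindemann \cite{BT}.)} The smallest weakly special subdomain containing an algebraic germ in $\tilde P$ is contained in $\tilde P$.
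\item \textup{(Ax--Schanuel \cite[Theorem A]{BCFN}.)} Let $D\in\Sc$, and let $U$ be an irreducible analytic germ in a leaf of the flat algebraic bundle $\Gamma_H\bs(D\times\Hb(\CC))$. If its projection lies in no proper weakly special subdomain of $D$, then its Zariski closure has dimension at least $\dim U+\dim\Hb$.
\end{enumerate}
\end{theorem}

Let $D\in\Sc$, and let $E$ be a complex representation of $\Hb$. A closed analytic $\Gamma_H$-invariant subset $Q\subset D\times\PP(E^\vee)$ is \emph{algebraic} if its image in the flat bundle over $\Gamma_H\bs D$ is algebraic. By the o-minimal Chow theorem \cite{PS}, this holds if and only if $Q$ is $\RR_{\mathrm{an},\exp}$-definable over each Siegel set. Recall from \cite{BKT} that $\tilde P$ is definable on Siegel sets, and that a Siegel set of a special subdomain lies in the interior of a finite union of Siegel sets of any larger one. We call $Q$ \emph{thin} if it is algebraic and contains no $H$-orbit.

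\begin{lemma}\label{thin}
An algebraic germ in a thin set $Q$ projects into a proper weakly special subdomain of $D$.
\end{lemma}

\begin{proof}
Suppose that the germ $U$ does not. After moving its base point and cutting by hyperplanes, we may assume that it is smooth and maps isomorphically to its projection, which keeps its dimension. Let $\bar U$ be its Zariski closure. In $\Gamma_H\bs(D\times\Hb(\CC))\times\bar U$, the triples $(x,g,a)$ with $g^{-1}x=\mathrm{pr}(a)$ form an algebraic set of dimension $\dim U+\dim\Hb$. It is smooth at the points $(\mathrm{pr}(a),1,a)$ with $a\in U$. By Theorem \ref{ax}(2), these points are Zariski dense in the component containing them. They satisfy the algebraic condition $ga\in Q$. Hence $ga\in Q$ for all $g$ near $1$, and $Q$ contains an $H$-orbit.
\end{proof}

The \emph{$H$-core} of a closed analytic set is the union of the $H$-orbits it contains. It is analytic, and it contains the germs of the corresponding $\Hb(\CC)$-orbits.

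\begin{lemma}\label{core}\hfill
\begin{enumerate}
\item Let $\Hb_0$ be semisimple of non-compact type, with centralizer of type $(0,0)$ at $x$. If $x'$ is close enough to $x$ and $H_0x'\subset\tilde P$, then the smallest weakly special subdomain $D'\supset H_0x'$ belongs to $\Sc$, and $\Hb_0\subset\Hb'$.
\item Let $x\in D_0\in\Sc$. Near $x$, the $H_0$-core of $\tilde P$ lies in finitely many members of $\Sc$ containing $D_0$. If $Q$ is thin over $D\supset D_0$, the same holds for the projection of its $H_0$-core, with members strictly smaller than $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $D'\subset\tilde P$ by Theorem \ref{ax}(1). The group $\Gamma_{H_0}$ preserves $D'$, so $\Hb_0$ normalizes $\Hb'$ by Borel density. As $H_0x'\subset H'x'$, the image of $H_0$ modulo $\Hb'$ is bounded, hence trivial. The centralizer of $\h'$ is a Hodge substructure at $x'$, and it is contained in $\g^{0,0}_x$. The Hodge grading at $x'$ acts on it with small norm and integer eigenvalues, hence by zero.

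(2) By (1) and Lemma \ref{thin}, each point of the core near $x$ lies over a member of $\Sc$ whose group contains $\Hb_0$, and which is proper in $D$ in the second case. By Baire's theorem, one member works for a whole irreducible component. If that component meets the fibre over $x$, the member contains $H_0x=D_0$.
\end{proof}

\section{Discs near a non-factor special subvariety}\label{flux}

In this section $(Y_n)$ is a sequence with $\delta(Y_n)\to0$, and the measures $\mu_n=\mu_{Y_n}$ converge to a probability measure $\mu$. Thus $\mu$ is carried by geodesics. The same letters denote the lifts of these measures to covers of $\Gamma\bs\Omega$. \emph{We only consider $D\in\Sc$ whose image contains just finitely many $Y_n$.}

\subsection{Two distance functions}
Let $v\in\bigwedge^{\dim\h}\g_\ZZ$ span $\det\h$, and put
\[
\phi=\log\bigl(|v\bmod F^0|/\|v\|\bigr).
\]
This function is tame. Up to a bounded error on each $B_t$, it is the maximum of $\log|s|$ over the coordinates $s$ of $\|v\|^{-1}v\wedge\det F^0$ in a frame orthonormal at $f(0)$. These coordinates lie in a fixed space $R$ of sections and have norm at most $1$.

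Since $D$ is non-factor, $e^\phi\asymp d(\cdot,D)$ near $D$. Fix a small tube $U$ around $D$ which is a component of a sublevel set of $\phi$. It is relatively compact modulo $H$. Let $v_p$ be the component of type $(p,-p)$ of $v/\sup_U\|v\|$, and put
\[
u=\max_{p\ge1}\Bigl(\frac1p\log|v_{-p}|+p\Bigr).
\]
Then $\phi-C\le u\le c\phi+C$ on $U$.

\begin{lemma}\label{carnot}
The function $u$ is subharmonic on horizontal discs in $U$. Moreover $\Box u\ge c>0$ for discs close to a geodesic $\gamma$ in $D$ with $r(\gamma)=r_0$.
\end{lemma}

\begin{proof}
Flatness of $v$ means that $\partial v_p=-\theta v_{p+1}$ and $\bar\partial v_p=-\theta^*v_{p-1}$. Hence
\begin{align*}
\partial|v_p|^2&=-\langle\theta v_{p+1},v_p\rangle-\langle v_p,\theta^*v_{p-1}\rangle,\\
\partial\bar\partial|v_p|^2&=|\theta v_{p+1}|^2+|\theta^*v_{p-1}|^2+|\theta v_p|^2+|\theta^*v_p|^2 .
\end{align*}
In $\bigl|\partial|v_p|^2\bigr|^2$ the cross term is at most $2|v_{p+1}||v_{p-1}||\theta v_p||\theta^*v_p|$. Therefore
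\[
\partial\bar\partial\log|v_p|^2\ge\Bigl(1-\frac{|v_{p+1}||v_{p-1}|}{|v_p|^2}\Bigr)\frac{|\theta v_p|^2+|\theta^*v_p|^2}{|v_p|^2}.
\]
We have $\log|v_{-q}|\le q(u-q)$ for all $q\ge0$, with equality for an index $q=p$ realizing the maximum. For this index, $|v_{-p+1}||v_{-p-1}|\le e^{-2}|v_{-p}|^2$. So wherever $u$ is finite, it is touched from below by a smooth function whose Laplacian at that point is at least $c|\langle[\theta^*,\theta]v_{-p},v_{-p}\rangle|/|v_{-p}|^2$. Both claims follow, the second by Lemma \ref{schwarz}.
\end{proof}

\subsection{No flux is lost}
Let $L$ be $1$ plus the distance to a base point of $X$. For large $a$, define the \emph{zone}
\[
\Omega_a=\{f\in\Gamma_H\bs\Omega:\ f(0)\in U,\ A\phi<-aL\}.
\]
By \eqref{H1}, such a disc satisfies $\phi\le-caL$ on $B_{10}$, and so maps $B_{10}$ into $U$.

\emph{The map $\Omega_a\to\Gamma\bs\Omega$ has fibres of bounded size.} Indeed, let $q$ be the integral form induced by minus the Killing form. For real $w$ we have $0\le\|w\|^2-q(w)\le4|w\bmod F^0|^2$. So the vectors of $\Gamma v$ corresponding to one fibre have bounded norm. The difference $w$ of two distinct ones is integral, so $\|w\|\ge e^{-CL}$, while $|w\bmod F^0|\le Ce^{-caL}$. Hence $q(w)>0$, and $\|w\|^2\ge q(w)\ge1$. So there are boundedly many such vectors. Finally, $\Gamma_H$ has finite index in the stabilizer of $v$.

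Define the seminorm
\[
[F]_D=\lim_{a\to\infty}\limsup_{n\to\infty}\int_{\Omega_a}|F|\,d\mu_n .
\]
Then $[1]_D<\infty$, and $[A|F|]_D=[F]_D$ by symmetry and \eqref{H1}. If $D'\subset D$, then $[F]_{D'}\le C[F]_D$.

\begin{proposition}\label{noflux}
Let $\xi$ be a measurable function on a zone, with $k\phi-C\le\xi\le C$ for some $k\geq1$. Then $[(\Box\xi)^+]_D\le2[(\Box\xi)^-]_D$.
\end{proposition}

\begin{proof}
We may assume $\xi\le0$. It suffices to prove $[(\Box A\xi)^+]_D\le[(\Box A\xi)^-]_D$, because $\Box A\xi=A(\Box\xi)^+-A(\Box\xi)^-$.

Fix a large $a$, and then a large $K$. Put $\Lambda=K+aL$. For $s\in[1,2]$, put $g=A\phi+s\Lambda$ and
\[
F=\max(A\xi,2kg)-2kg^+\ \le0 .
\]
This vanishes where $g\ge0$, and we extend it by zero away from the tube. Let $\tau=A(g^+)$ where $g<0$, and $\tau=A(g^-)$ elsewhere. Then $\Box F+2k\tau$ is at least
\[
\begin{cases}
\Box A\xi&\text{if }g<0\text{ and }A\xi\ge2kg,\\
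2k\Box g\ge-C&\text{if }g<0\text{ and }A\xi<2kg,\\
0&\text{if }g\ge0 .
\end{cases}
\]
The first case includes the set $\{A\phi<-5\Lambda\}$, which contains a zone. So Lemma \ref{stokes} gives
\begin{multline}\label{balance}
\int_{A\phi<-5\Lambda}(\Box A\xi)^+d\mu_n\le\int_{\Omega_a}(\Box A\xi)^-d\mu_n\\
+C\mu_n\{-5\Lambda\le A\phi\le-\Lambda\}+2k\int\tau\,d\mu_n .
\end{multline}
The function $A\phi$ is continuous with values in $[-\infty,0]$. By tightness and the bound on fibres, the upper limit of the middle term is at most $C\mu\{-\infty<A\phi\le-\Lambda\}$. This tends to $0$ as $K\to\infty$.

By symmetry, $\int\tau\,d\mu_n$ is the integral of $g(z)-g(0)$ over the pairs with $g(0)<0\le g(z)$. For such a pair, \eqref{H1} gives $|A\phi|\leq C\Lambda$ and $\sup_{B_1}\phi\ge-\Lambda_1$, where $\Lambda_1=C\Lambda$. Then \eqref{H2} gives $|A\phi(z)-A\phi(0)|\le CN_{\Lambda_1}$. So the integrand is at most $CN_{\Lambda_1}$, and a given pair contributes only for $s$ in an interval of length $CN_{\Lambda_1}/\Lambda_1$. For a suitable $s=s_n$ we therefore have
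\[
\int\tau\,d\mu_n\le C\int_{\Gamma\bs\Omega}\frac{N_{\Lambda_1}^2}{\Lambda_1}\,d\mu_n .
\]
The compact set $\{\Lambda_1\le2T\}$ contributes at most $CN_0^2/K$ as $n\to\infty$, because $\mu$ is carried by geodesics. By Proposition \ref{doubling} and tightness, the rest tends to $0$ as $T\to\infty$, uniformly in $n$. Now let $n$, $K$ and $a$ tend to infinity, in this order, in \eqref{balance}.
\end{proof}

\subsection{Light modules}
Let $\Lc$ be the anticanonical bundle of $\check\Dc$, and put $R_m=H^0(\check\Dc,\Lc^m)$. For a geodesic $\gamma$, let $\ell(\gamma)$ be the eigenvalue of $\kappa_\gamma$ on the fibre $\Lc^{-1}_{\gamma(0)}$.

An $\Hb$-submodule $E\subset R_m$ is \emph{light} on $D$ if, for every geodesic $\gamma$ in $D$, the eigenvalues of $\kappa_\gamma$ on $E^\vee$ are at most $m\ell(\gamma)$. Lightness passes to submodules, sums and products, and to smaller $D$. Let $y_E(x)\in\PP(E^\vee)$ be evaluation at $x$. For $M\ge1$, put
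\[
|E|_M(f)=\sup_{s\in E}\frac{|s(f(0))|}{\|M^{-\kappa_f}s\|_{f(0)}},\qquad |E|=|E|_1 .
\]
For fixed $M$ we have $|E|_M\asymp|E|$. A \emph{parallel lift} of $\gamma$ is a disc $z\mapsto\exp(z\theta)(\gamma(0),y)$ in $D\times\PP(E^\vee)$, where $\theta$ is the Higgs field of $\gamma$ at $0$. It is algebraic.

\begin{lemma}\label{parallel}
Let $E$ be light. Let $f$ be close enough, in terms of $M$, to a geodesic $\gamma$ in $D$, and suppose $|E|(f)\neq0$. Then $\Box\log|E|_M\ge-CM^{-2}$. If also $\Box\log|E|_M\le1/M$, then $(f,y_E\circ f)$ is close in measure on $B_1$ to a parallel lift of $\gamma$, with an error tending to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $(\theta^*,\kappa,\theta)$ be the triple of $\gamma$. We have $\gamma(z)=g_z\gamma(0)$, where
\[
g_z=\exp(z\theta)\,(1-|z|^2)^{-\kappa/2}\exp(\bar z\theta^*)\in H .
\]
Trivialize $\gamma^*\Lc^{-m}$ by translating a unit vector with $\exp(z\theta)$. This section has norm $(1-|z|^2)^{m\ell/2}$. Use a nearby holomorphic trivialization of $f^*\Lc^{-m}$, so that evaluation along $f$ becomes a holomorphic map $y(z)\in E^\vee$. Put
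\[
Y(z)=M^{-\kappa}\exp(-z\theta)\,y(z),\qquad J(z)=(1-|z|^2)^{(\kappa-m\ell)/2}.
\]
Since $M^{-\kappa}\theta^*M^\kappa=M^{-2}\theta^*$, we get
\[
\log|E|_M(z)=\log\|J(z)Y(z)\|+O(M^{-2})\qquad\text{on }B_1,
\]
with the norm taken at $\gamma(0)$. Lightness says that $J\ge1$. Put $y_0=Y(0)/\|Y(0)\|$. As $\log|\langle Y,y_0\rangle|$ is subharmonic,
\[
\Box\log|E|_M\ge A\log\frac{\|JY\|}{|\langle Y,y_0\rangle|}-CM^{-2}.
\]
The integrand is nonnegative, which proves the first claim. If its mean is small, then $[Y]$ is close in measure to $[y_0]$, and $y_0$ is close to its component $y_1$ of weight $m\ell$. Applying $M^\kappa$ only shrinks the other components relative to this one. So $[y(z)]$ is close in measure to $[\exp(z\theta)y_1]$.
\end{proof}

\subsection{Admissible functions}
We define these recursively. The function $0$ is admissible on every $D$. Suppose that $\xi$ is admissible on $D$, that $D'\subset D$ is in $\Sc$, and that $E$ is light on $D'$. Suppose also that $\log|E|\le b\xi+C$ near $D'$, for an integer $b\geq1$. Then for every integer $k\ge1$ the function
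\[
\xi'=\max\bigl(\log|E|,\ b\xi+ku_{D'}\bigr)
\]
is admissible on $D'$, with \emph{module} $E$. Its \emph{margin} is the first entry of this maximum minus the second. Let $\xi_M$ be obtained from $\xi$ by replacing each $|E|$ in its construction by $|E|_M$.

\begin{lemma}\label{balanced}
If $\xi$ is admissible on $D$, then $[\Box\xi_M]_D=O(M^{-2})$.
\end{lemma}

\begin{proof}
We prove it for $\xi'$, assuming it for $\xi$. The function $\Box\xi'_M$ is bounded below. A disc in a deep zone with $r-e$ small is close to a geodesic in $D'$. So Lemmas \ref{carnot} and \ref{parallel} give $[(\Box\xi'_M)^-]_{D'}=O(M^{-2})$. The function $\xi'_M-b\xi_M$ lies between $k\phi_{D'}-C$ and $C$. Apply Proposition \ref{noflux} to it, and use $[\Box\xi_M]_{D'}=O(M^{-2})$.
\end{proof}

A \emph{test} on $D$ is a triple $(\xi,E,Q)$, where $\xi$ is admissible on $D$ with module $E$, and $Q\subset D\times\PP(E^\vee)$ is thin.

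\begin{proposition}\label{avoid}
Let $\Kc\subset\Omega$ be a compact rotation-invariant set of geodesics in $D$, none of which lies in a smaller weakly special subdomain. Fix a test on $D$. Let $\Bc_\varepsilon$ be the set of $f$ within $\varepsilon$ of $\Kc$ such that, at $x=f(0)$, the margin exceeds $1/\varepsilon$ and $(x,y_E(x))$ is within $\varepsilon$ of $Q$. Then
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\mu_n(\Bc_\varepsilon)=0 .
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$. The parallel lifts of the members of $\Kc$ form a compact family. By Lemma \ref{thin}, none of them lies in $Q$. So there is a neighbourhood of $Q$ in which each of them spends a proportion less than $\eta$ of $B_1$.

Take $M$ large, and then $\varepsilon$ small. The set $\Bc_\varepsilon$ then lies in as deep a zone as we wish. On it $\xi_M=\log|E|_M$, and hence $\Box\log|E|_M\le\Box\xi_M$. By Lemma \ref{balanced}, for large $n$ we have $\Box\log|E|_M\le1/M$ on a subset $\Bc'\subset\Bc_\varepsilon$ whose complement has measure $O(1/M)$.

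By Lemma \ref{parallel}, $A\mathbf 1_{\Bc_\varepsilon}\le2\eta$ on $\Bc'$. A ball of radius $1/2$ which meets $\Bc'$ lies in a unit ball centred in $\Bc'$. So $A_{1/2}\mathbf 1_{\Bc'}\le C\eta$ everywhere. This function is supported in a fixed compact set, and integrating it gives $\mu_n(\Bc')\le C\eta$.
\end{proof}

\section{Proof of the main results}\label{proofs}

The last ingredient involves no measures. It is proved in Section \ref{descent}.

\begin{proposition}\label{tests}
Let $D_0\in\Sc$. There is a countable collection of tests on $D_0$ with the following property. Let $x_n\in\tilde P$ converge to a point of $D_0$, and suppose that each member of $\Sc$ contains only finitely many $x_n$. Then for one of the tests, along a subsequence, the margin at $x_n$ tends to $+\infty$ and the distance from $(x_n,y_E(x_n))$ to $Q$ tends to $0$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

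\begin{lemma}\label{trap}
If $(Y_n)$ is non-factor with $\delta(Y_n)\to0$, then some non-factor Shimura subvariety of $P$ contains infinitely many $Y_n$.
\end{lemma}

\begin{proof}
Suppose not, and pass to a subsequence with $\mu_n\to\mu$. Section \ref{flux} then applies to every $D\in\Sc$. As $\Sc$ is countable, there are $D_0\in\Sc$ and a set $\Kc$ of geodesics in $D_0$, as in Proposition \ref{avoid}, with $\mu(\Kc)>0$.

Number the tests of Proposition \ref{tests} by $j\geq1$. For the $j$-th one, choose $\varepsilon_j$ so that $\mu_n(\Bc_{\varepsilon_j})<2^{-j-1}\mu(\Kc)$ for large $n$. Every neighbourhood of $\Kc$ has $\mu_n$-measure greater than $\mu(\Kc)/2$ for large $n$. So we can choose discs $f_n$ in $\tilde P$ which tend to $\Kc$ and eventually avoid each of the sets $\Bc_{\varepsilon_j}$. We may also require $x_n=f_n(0)$ eventually to avoid each member of $\Sc$, since this excludes only null sets. A convergent subsequence of $(x_n)$ contradicts Proposition \ref{tests}.
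\end{proof}

\begin{lemma}\label{exact}
Every sequence of non-factor Shimura subvarieties of $P$ is non-factor.
\end{lemma}

\begin{proof}
Let $\Hb_n$ and $\gamma_n$ be the groups and the chosen geodesics. We use the theorems of Dani--Margulis and Mozes--Shah as in \cite[Theorem 4.5 and \S5.1, Step 1]{Ch}. Along a subsequence we may assume that $\gamma_n\to\gamma$, and that the Haar measures on $\Gamma\bs\Gamma H_n$ converge to the one on $\Gamma\bs\Gamma H$. Here $\Hb$ is semisimple of non-compact type and contains the $\Hb_n$. This gives tightness.

No $\QQ$-factor of $\Hb$ centralizes $\Hb_n$. So the $\mathfrak{sl}_2$ of $\gamma_n$ projects nontrivially to each $\QQ$-factor. The same holds for $\gamma$, because homomorphisms from $\mathfrak{sl}_2$ are rigid. By Moore's ergodicity theorem, almost every limit disc is dense in the image of $H\gamma(0)$. It is therefore non-factor, by Lemma \ref{core}(1) with $x=\gamma_n(0)$.
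\end{proof}

The two lemmas show that there are only finitely many maximal non-factor Shimura subvarieties of $P$. Let $\Sigma$ be their union. If infinitely many $Y_n$ were not contained in $\Sigma$, they would contradict Lemma \ref{trap}. This proves Theorem \ref{main}. \qed

\begin{remark}
We never used that $(\Gb,\Dc)$ is the generic datum. So $P$ may be the closure of $\psi(Z)$ for any irreducible $Z\subset S$. Taking for $Z$ a component of the Zariski closure of the union considered by Chen gives his statement on $S$.
\end{remark}

\subsection{Proof of Theorem \ref{gap}}

\begin{lemma}\label{tight}
A sequence of curves with rigid Higgs fields and defects tending to $0$ is non-factor.
\end{lemma}

\begin{proof}
The limit geodesics have rigid Higgs fields, so their triples have centralizers of type $(0,0)$. Hence they are non-factor. For tightness we adapt the function of \cite{EM}.

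Let $d=\dim\g$, and take $\g_\ZZ$ stable under $\Gamma$ and the bracket. Call a nonzero subspace of $\g_\RR$ \emph{nilpotent} if its image under $\ad$ generates a nilpotent associative algebra. The real $\mathfrak{sl}_2$ of a rigid geodesic preserves no such subspace. Otherwise it would lie in a proper parabolic subalgebra, hence in a Levi factor, and its centralizer would not be compact. For a flat vector $w$ we have
\[
\partial\bar\partial\log\|w\|^2=\frac{2(|\theta w|^2+|\theta^*w|^2)}{\|w\|^2}-\frac{4|\langle\theta w,w\rangle|^2}{\|w\|^4}\ \geq0,
\]
with equality only if $\theta w=\theta^*w=0$. By compactness, $\Box\log\|w\|\ge c_0>0$ for the Pl\"ucker vectors $w$ of nilpotent subspaces, on all discs close to rigid geodesics.

Fix a large $\sigma$. For a primitive sublattice $\mathfrak l\subset\g_\ZZ$ of rank $i$, put
\[
b(\mathfrak l)=-\log\operatorname{covol}(\mathfrak l)-\sigma\, i(3d-i).
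\]
Let $\beta_i$ be the maximum of $b$ in rank $i$, and let $\beta=\max_i\beta_i\geq0$. By Mahler's criterion, $\beta$ is a proper function on $X$. Consider the lattices with $b>\beta-\sigma$.
\begin{itemize}
\item There is at most one in each rank. Indeed, two distinct ones satisfy $b(\mathfrak l)+b(\mathfrak l')\le2\beta-2\sigma$, by submodularity of the logarithm of the covolume.
\item Each nonzero one spans a nilpotent subspace. Comparing with the sublattice given by its first $i-1$ successive minima shows that its last minimum is at most $Ce^{-\sigma}$. Products of the operators $\ad$ of such short vectors have integer traces of absolute value less than $1$, so these traces vanish.
\end{itemize}
Put $\Phi=\eta^{-1}\log\sum_ie^{\eta\beta_i}$, where $\eta$ is small in terms of $c_0$, and $\sigma$ is large in terms of $\eta$. Take a disc close to a rigid geodesic, with $\Phi$ large. If $\beta_i>\beta-\sigma+C$ at the centre, then a single nilpotent lattice realizes $\beta_i$ on $B_1$, and $Ae^{\eta\beta_i}\le(1-c_0\eta/2)e^{\eta\beta_i}$. The other terms are negligible. So $\Box\Phi\le-c_0/4$, by Jensen's inequality.

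Now apply Lemma \ref{stokes} to $-(\Phi-T)^+$. As $\Phi$ is Lipschitz, we get for large $T$
\[
\mu_n\{\Phi>T+C\}\le C\mu_n\{|\Phi-T|\le C\}+o(1)\qquad(n\to\infty),
\]
uniformly in $T$. Averaging over $T\in[T_1,2T_1]$ gives $\limsup_n\mu_n\{\Phi>2T_1+C\}\le C/T_1$.
\end{proof}

The first statement of Theorem \ref{gap} follows from this lemma and Theorem \ref{main}. For the second, either $r(C)=r_0$ and the Higgs field is rigid, or $r(C)\le r_0-1$. \qed

\subsection{Proof of Theorem \ref{equi}}
We have $r(C_n)=r_0$ for large $n$, and $\delta(C_n)\to0$. By Lemma \ref{tight} we may assume $\mu_n\to\mu$.

Suppose that the image of $D\in\Sc$ contains only finitely many $C_n$. Lemma \ref{carnot} and Proposition \ref{noflux} give $c[1]_D\le[\Box u]_D=0$. Each zone is an open set containing the discs in $D$. So these discs have $\mu$-measure zero.

Almost every limit disc lies in some member of $\Sc$. Hence there is a minimal $D\in\Sc$ whose image $W$ contains infinitely many $C_n$. Pass to these curves. Then $\mu$ is carried by geodesics which lie in $W$ and in no smaller weakly special subvariety.

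The geodesics in $D$ form finitely many $H$-orbits, with compact stabilizers. On each orbit, $\mu$ lifts to an $\mathrm{SL}_2(\RR)$-invariant measure on $\Gamma_H\bs H$. By Ratner's theorem \cite{Ra} and \cite[\S2]{CU}, its ergodic components are Haar measures on translated orbits of $\QQ$-subgroups $\Hb'\subset\Hb$. Each $\h'$ contains the triples of the corresponding geodesics. By Lemma \ref{schwarz}, it contains the Hodge grading at their centres. So the $H'$-orbit of such a centre is a weakly special subdomain containing the geodesic. For almost every component it must equal $D$, and then the component projects to the canonical measure of $W$. \qed

\section{Proof of Proposition \ref{tests}}\label{descent}

\subsection{A light projection}
The module $R_m$ need not be light. We show that horizontality makes a light submodule enough to see $\tilde P$ near a general point of $D\in\Sc$.

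Write $\g=\h\oplus\mathfrak m$, with $\mathfrak m$ the orthogonal complement. Let $\mathcal N$ be the homogeneous quotient of the normal bundle of $\check D$ with fibre $\mathfrak m/(F^0\mathfrak m+[\h^{1,-1},\mathfrak m])$. By orthogonality, this fibre is identified with the part of $\bigoplus_{p<0}\mathfrak m^{p,-p}$ killed by $\h^{-1,1}$.

For large $m$, the bundles $\Lc^m$ and $\mathcal N^\vee\otimes\Lc^m$ on $\check D$ are generated by their sections. These lift equivariantly to $R_m$, those of the second bundle as sections vanishing on $\check D$. Let $E_1$ be the sum of the lifts.

The module $E_1$ is light. Indeed, $E_1^\vee$ is generated under $\h^{-1,1}$ by the fibres of $\Lc^{-m}$ and $\mathcal N\otimes\Lc^{-m}$ at $\gamma(0)$. The eigenvalues of $\kappa_\gamma$ on $\h^{-1,1}$ and on $\mathcal N_{\gamma(0)}$ are at most $0$, because both spaces are killed by $\theta$.

Put $\pi=y_{E_1}$. It is an equivariant map from a neighbourhood of $\check D$ to $\PP(E_1^\vee)$. It embeds $\check D$, which we identify with its image.

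\begin{lemma}\label{unique}
Let $F_1(\zeta,t)$ and $F_2(\zeta,t)$ be germs of horizontal holomorphic maps to $\Dc$, with $t\in\CC$. Suppose that they agree for $t=0$, where they define a submersion to $D$. If $\pi F_1=\pi F_2$, then $F_1=F_2$.
\end{lemma}

\begin{proof}
Otherwise let $t^k\nu(\zeta)$ be the leading term of their difference. It is a section of $\g/F^0$ killed by $d\pi$. Horizontality gives $\nabla\nu\in F^{-1}\otimes\Omega^1$. Suppose that the $\mathfrak m$-part of $\nu$ is nonzero, and let $\nu_p$ be its lowest graded component, with $p\le-1$. The component of degree $p-1$ of $\nabla\nu$ shows that $[\h^{-1,1},\nu_p]=0$. So $\nu$ has nonzero image in $\mathcal N$, which contradicts $d\pi(\nu)=0$. Hence $\nu$ is tangent to $D$. As $\pi$ embeds $D$, we get $\nu=0$.
\end{proof}

Let $Z_D$ be the set of $x\in D$ such that $\pi$ is not injective on the germ $(\tilde P,x)$. It is the trace on the diagonal of $D$ of the closure of
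\[
\{(x_1,x_2)\in\tilde P^2:\ x_1\ne x_2,\ \pi x_1=\pi x_2\}.
\]
So it is analytic, $\Gamma_H$-invariant, and definable on Siegel sets. If $Z_D=D$, a resolution of this closure would provide two maps contradicting Lemma \ref{unique}. Thus $Z_D$ is thin, for the module $E=R_0=\CC$.

\subsection{Blowing up an invariant ideal}\label{blow}
Let $\PP=\PP_1\times\PP_2$ be a product of projective spaces with linear $\Hb$-actions, and let $\check D\subset\PP_1$ be an equivariant embedding. Put $B=\check D\times\PP_2$. Let $\Jc$ be a coherent ideal near $D^\circ\times\PP_2$, where $D^\circ\subset D$ is connected and open.

Let $\Jc_\infty$ be the ideal generated by $\Jc$ and its iterated $\h$-derivatives. It is coherent and invariant under the local flows of $\h$. The isotropy groups of $\check D$ are connected. So $\Jc_\infty$ extends by translation to an $\Hb(\CC)$-invariant ideal along $B$.

For $k\ge1$, the ideal $\Ic=\Jc_\infty+\Ic_B^k$ extends by the unit ideal to all of $\PP$, and so is algebraic. For large $j$, the ideals $\Ic\supset\Ic_B^k$ are generated by their spaces $\tilde E\supset\tilde E_0$ of sections of bidegree $(j,j)$. These are $\Hb$-modules. The blow-up of $\Ic$ is the closure of the graph of $y_{\tilde E}:\PP\dashrightarrow\PP(\tilde E^\vee)$. We note two facts.
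\begin{enumerate}
\item[(A)] In the blow-up, the strict transform of the zero set of $\Jc$, intersected with $\{y|_{\tilde E_0}=0\}$, contains no germ of an $\Hb$-orbit. Indeed, the ideal $(\Jc+\Ic_B^k)\Ic^{-1}$ vanishes there, while together with its $\h$-derivatives it generates the unit ideal.
\item[(B)] If $|\Jc_\infty|(p)\ge d(p,B)^{k-1}$, then $y_{\tilde E}(p)$ is within $O(d(p,B))$ of $\{y|_{\tilde E_0}=0\}$. Here $|\Jc_\infty|$ is the norm of a system of local generators.
\end{enumerate}

\subsection{The descent}
Let $x_n\to x_\infty\in D_0$ be as in the proposition. From now on, all members of $\Sc$ are assumed to contain $D_0$. Put $d_n(D)=d(x_n,D)$. Passing to a subsequence, we assume that all the ratios $\log d_n(D)/\log d_n(D')$ converge in $[0,\infty]$. We pass to further subsequences freely, and we use the \L ojasiewicz inequalities near the fibres over $x_\infty$.

Call $D$ \emph{relevant} if this ratio tends to $\infty$ for every $D'\subsetneq D$. By induction on the dimension we have:
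\begin{enumerate}
\item[(C)] Given finitely many $D^{(i)}$, one of them contains a relevant $D$ such that $\min_id_n(D^{(i)})\ge d_n(D)^C$.
\end{enumerate}
A test on $D$ \emph{fits} if $D$ is relevant, the margin at $x_n$ tends to $+\infty$, and $(x_n,y_E(x_n))$ is within $d_n(D)^c$ of $Q$ for some $c>0$. We must find a test on $D_0$ which fits.

\medskip
\textbf{Step 1. Some test fits.}

By Lemma \ref{core}(2) and (C), there is a relevant $D$ such that $x_n$ is at distance at least $d_n(D)^C$ from the $H_0$-core of $\tilde P$. The same then holds for the $H$-core.

At points of $D^\circ=D\setminus Z_D$, the map $\pi$ is a finite homeomorphism from the germ of $\tilde P$ onto an analytic germ. Let $\Jc$ be the ideal of these images. Apply \S\ref{blow} with $\PP_1=\PP(E_1^\vee)$ and $\PP_2$ a point. Let $T$ be the zero set of $\pi^*\Jc_\infty$ in $\tilde P$, near $x_\infty$.

We claim that near any $x\in D^\circ$, the set $T$ lies in the $H$-core of $\tilde P$. Let $\alpha(t)$ be an arc in $T$ with $\alpha(0)=x$. For $h\in\Hb(\CC)$ near $1$, let $F(h,t)\in\tilde P$ be the point over $h\pi\alpha(t)$. The map $F$ is continuous with analytic graph, hence holomorphic, and it is horizontal. For $g$ near $1$, the map $g^{-1}F(gh,t)$ is also horizontal, with the same image under $\pi$. Both equal $hx$ for $t=0$. By Lemma \ref{unique} they coincide, so $g\alpha(t)\in\tilde P$. The claim follows by curve selection.

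Let $T'$ be the union of the components of $T$ which are not contained in the core. By the claim, $T'\cap D\subset Z_D$. If $d(x_n,T')\le d_n(D)$ along a subsequence, then $d(x_n,Z_D)\le d_n(D)^c$. In that case the test $(\max(0,u_D),\CC,Z_D)$ fits.

Otherwise $d(x_n,T)\ge d_n(D)^C$, and so $|\Jc_\infty|(\pi x_n)\ge d_n(D)^{C}$. Choose $k>C+1$ in \S\ref{blow}, and let $E$ be the image of $\tilde E$ in $R_{jm}$. It is light. For large $k'$, the admissible function $\xi=\max(\log|E|,k'u_D)$ has margin tending to $+\infty$.

Take the closure of the graph of $y_E$ over $\tilde P\setminus\pi^{-1}(B)$. Let $Q$ be its intersection with $D\times\{y|_{\tilde E_0}=0\}$. This set is analytic, $\Gamma_H$-invariant and definable on Siegel sets. Every $H$-orbit in it would have points over $D^\circ$, so it is thin by (A). By (B) and the \L ojasiewicz inequality, the test $(\xi,E,Q)$ fits.

\medskip
\textbf{Step 2. If a test on $D\ne D_0$ fits, then so does a test on some $D'\subsetneq D$.}

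Let $(\xi,E,Q)$ be the test. Use the projection $\pi$ of $D$ to view $Q$ inside $\PP=\PP(E_1^\vee)\times\PP(E^\vee)$. Put $p_n=(\pi x_n,y_E(x_n))$, and choose $q_n\in Q$ within $d_n(D)^c$ of $p_n$.

By Lemma \ref{core}(2), the $H_0$-core of $Q$ lies, near $x_\infty$, over finitely many $D^{(i)}\subsetneq D$. Add $D_0$ to this list, and choose $D'$ by (C). Put $d'_n=d_n(D')$. Since $D$ is relevant, $d_n(D)$ is eventually smaller than every power of $d_n'$.

Apply \S\ref{blow} to $D'$, with $\Jc$ the ideal of $Q$. Then $d(p_n,B)\asymp d'_n$. The zero set of $\Jc_\infty$ is the $H'$-core of $Q$, which lies in the $H_0$-core. Hence
\begin{equation}\label{lower}
|\Jc_\infty|(p_n)\ge(d'_n)^C .
\end{equation}
Choose $k>C+1$. Let $E'$ be the image of $E\otimes\tilde E$ under multiplication of sections. It is light on $D'$, and $\log|E'|\le(j+1)\xi+C$ near $D'$. At $x_n$ we have $\xi=\log|E|$, so \eqref{lower} gives $\log|E'|\ge(j+1)\xi+C\log d_n'$ there. Thus, for large $k'$, the admissible function
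\[
\xi'=\max\bigl(\log|E'|,\ (j+1)\xi+k'u_{D'}\bigr)
\]
has margin tending to $+\infty$.

Let $\hat Q$ be the strict transform of $Q$. Near $p_n$, the map $y_{\tilde E}$ has Lipschitz constant at most a power of $1/d'_n$. Comparing with $q_n$, we see that $(p_n,y_{\tilde E}(p_n))$ is within $d'_n$ of $\hat Q$. It is also within $O(d'_n)$ of the locus over $B$, and of $\{y|_{\tilde E_0}=0\}$ by (B).

Intersect these three sets, and embed the result in $D'\times\PP((E\otimes\tilde E)^\vee)$ by the Segre map. Let $Q'$ be its trace on $D'\times\PP(E'^\vee)$. It is analytic, $\Gamma_{H'}$-invariant and definable on Siegel sets, and it is thin by (A). We have $y_{E'}=y_E\otimes y_{\tilde E}$. So the \L ojasiewicz inequality shows that $(\xi',E',Q')$ fits.

\medskip
After finitely many applications of Step 2 we reach a test on $D_0$ which fits. Each test constructed in this way is determined by finitely many members of $\Sc$ and finitely many integers. So only countably many tests occur, whatever the sequence $(x_n)$. This proves Proposition \ref{tests}. \qed

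\end{document}
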